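# An h-principle for harmonic PSU(3)-structures

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harmonic $PSU(3)$-structures are the critical points of Hitchin's volume functional on closed stable 3-forms of compact type in dimension 8. We solve their existence problem in the Hölder category. On a closed 8-manifold, every topological $PSU(3)$-structure is homotopic to a harmonic one of class $C^{0,\alpha}$, where $\alpha>0$ is universal. The cohomology classes of the 3-form and of its Hodge dual can be prescribed, subject only to the positivity of their cup product. In particular, the functional has critical points in every non-zero class and at every positive level. Examples occur on $S^3\times S^5$, on simply-connected manifolds with non-zero Pontrjagin class, and with any finitely presented fundamental group. We also obtain smooth structures which solve the equations up to an arbitrarily small uniform error.

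## 1 Introduction

A 3-form $\rho$ on an oriented 8-manifold whose stabiliser is everywhere $PSU(3)$ determines a Riemannian metric. Hitchin [11] considered the total volume of this metric as a functional on the closed forms in a de Rham class. Its critical points, the *harmonic* $PSU(3)$-structures, are the solutions of
$$d\rho=0,\qquad d\star_\rho\rho=0.\tag{1}$$
The same variational problem in dimension 7 yields holonomy $G_2$, and for this reason Hitchin expected compact solutions to "exist in abundance". Witt [16] characterised (1) by a twisted Dirac equation, studied the underlying topological reductions, and found a compact non-symmetric solution on a nilmanifold. He noted that all his examples are parallelisable. The topology and the intrinsic torsion of $PSU(3)$-structures were studied further in [3] and [15], but to our knowledge there is no general existence theorem for (1).

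The volume functional contains no derivatives of $\rho$. It is therefore defined and differentiable on continuous closed forms, where its critical points are the distributional solutions of (1). In this setting we confirm Hitchin's expectation (Theorem 19):

*There is a universal $\alpha>0$ with the following property. Let $M^8$ be closed, connected and oriented, with a topological $PSU(3)$-structure. If $\mathbf a\in H^3(M,\mathbb R)$ and $\mathbf b\in H^5(M,\mathbb R)$ satisfy $\mathbf a\cup\mathbf b[M]>0$, then the structure is homotopic to a harmonic one $\rho$ of class $C^{0,\alpha}$ with $[\rho]=\mathbf a$ and $[\star_\rho\rho]=\mathbf b$.*

The inequality is necessary. Hence $M$ carries a Hölder continuous harmonic structure if and only if it carries a topological one and $b_3(M)\neq0$. We stress that we prove no more than Hölder regularity. Which closed manifolds carry a *smooth* solution of (1) remains open. We do show that there are always smooth closed forms $\rho\in\mathbf a$ and $\sigma\in\mathbf b$ for which $|\sigma-\star_\rho\rho|_\rho$ is uniformly as small as we please (Theorem 14).

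The closest earlier results are the h-principles for closed stable forms of Crowley and Nordström [6] and Mayther [12]. They concern an open condition on a closed form, and so describe the domain of a Hitchin functional. Here we solve the Euler–Lagrange equation itself. As in the work of Müller and Šverák [13], we view it as a differential inclusion: a pair of closed forms $(\rho,\sigma)$ must take values in the graph $\{\sigma=\star_\rho\rho\}$, which has codimension 56.

The reason for flexibility is that this graph contains parabolas along which both forms change by multiples of a single covector (Section 2). Such covectors are rare, and Gromov's ampleness criterion [10] does not apply. Instead we write the error $\sigma-\star_\rho\rho$ as a sum of decomposable 5-forms and make their supports disjoint. Near each support we deform the structure until one parabola absorbs that part of the error, however large it is (Sections 3 and 4). The use of disjoint supports is inspired by Mikado flows [7], and the deformation by Gromov's local flexibility lemma [1], [10]. Our parabolas are quadratic relatives of the nilpotent perturbations of [4].

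In Section 5 we remove the remaining error by an iteration in the manner of Nash [14], with Hölder estimates as in [5] and localised phases as in [8]. The parabolas miss one scalar component of the error. We reach it at third order by slightly turning the covector. Section 6 contains examples.

## 2 Parabolas in the orbit of the structure forms

We write $\Lambda^p=\Lambda^p\mathbb R^{8*}$. Automorphisms of $\Lambda^1$ act on forms as algebra automorphisms, and endomorphisms act as derivations. With $e_1,\dots,e_8$ the standard orthonormal basis, put
$$z_1=-e_1-ie_2,\quad z_2=e_5+ie_4,\quad z_3=e_6+ie_7,\quad \omega_j=\tfrac i2z_j\wedge\bar z_j,\quad\Omega=z_1\wedge z_2\wedge z_3,$$
$$\theta_1=2e_3,\qquad\theta_2=-e_3-\sqrt3e_8,\qquad\theta_3=-e_3+\sqrt3e_8.$$
Then $\Lambda^1=\mathfrak{su}(3)=\mathfrak t\oplus L_1\oplus L_2\oplus L_3$, where the roots $\theta_j$ span the Cartan subalgebra $\mathfrak t$, and $L_j$ is spanned by the real and imaginary parts of $z_j$. Orient $\mathfrak t$ by $\theta_1\wedge\theta_2$ and let $J$ be its rotation by $\pi/2$. Four times the invariant 3-form of [16], and its Hodge dual, are
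$$\rho_0=\operatorname{Re}\Omega+\sum_j\theta_j\wedge\omega_j,\qquad
\sigma_0=vol_{\mathfrak t}\wedge\operatorname{Im}\Omega+\sum_{\rm cyclic}J\theta_1\wedge\omega_2\wedge\omega_3.$$

The $GL_+(8)$-orbit $\mathcal S$ of $\rho_0$ is open. On it we have the equivariant maps $\Phi(\rho)=\star_\rho\rho$ and $\mathrm v(\rho)=\rho\wedge\Phi(\rho)$. Here $\mathrm v(\rho_0)=16\,vol$. By invariance and homogeneity, the derivative of $\mathrm v$ at $\rho_0$ is
$$X\mapsto\tfrac83X\wedge\sigma_0.\tag{2}$$
We write $\psi_0=(\rho_0,\sigma_0)$ and
$$\mathcal U_\varepsilon=\{(\rho,\sigma)\in\mathcal S\times\Lambda^5\;:\;|\sigma-\Phi(\rho)|_\rho<\varepsilon\}.$$
This is an invariant open neighbourhood of the orbit of $\psi_0$. The same letters denote the associated bundles over $M$, which is always a closed, connected, oriented 8-manifold.

**Definition 1.** A *topological $PSU(3)$-structure* is a continuous section $\rho$ of $\mathcal S$. A *frame* for $\rho$ is a local oriented coframe in which $\rho$ equals $\rho_0$. The structure is *harmonic* if $\rho$ and $\Phi(\rho)$ are closed as currents.

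By (2), harmonic structures are exactly the critical points of $\int_M\mathrm v(\rho)$ in their cohomology class.

For $t$ near $\pi/4$, let $\zeta,\xi$ be the oriented orthonormal basis of $\mathfrak t$ for which $\theta_j=a_j\zeta+b_j\xi$ with
$$a_1+ib_1=2e^{i(t-\pi/3)},\qquad a_2+ib_2=2e^{i(t+\pi/3)},\qquad a_3+ib_3=-2e^{it}.$$
Then $a_1>0>a_2,a_3$, and
$$\begin{aligned}a_1a_2&=2\cos2t-1,& a_1b_2-a_2b_1&=2\sqrt3,\\ a_1^2-a_2^2&=2\sqrt3\sin2t,& a_2b_2-a_1b_1&=2\sqrt3\cos2t.\end{aligned}\tag{3}$$
Let $z_\pm=(\sqrt{a_1}\,z_1\pm\sqrt{-a_2}\,z_2)/\sqrt2$. Define a real nilpotent endomorphism $N_t$ of $\Lambda^1$ by
$$N_tz_+=iz_-,\qquad N_tz_-=0,\qquad N_t=0\text{ on }\mathfrak t\oplus L_3.$$
Finally, put $m=\sqrt3/(1-2\cos2t)$, $\xi'=\sin2t\,\xi+\cos2t\,\zeta$ and
$$\nu=\tfrac i2z_-\wedge\bar z_-=\tfrac12(a_1\omega_1-a_2\omega_2)+\text{a term in }L_1\wedge L_2.\tag{4}$$

**Lemma 2.** *We have $N_t^3\psi_0=0$. The form $N_t\rho_0$ is divisible by $\xi$, the form $N_t\sigma_0$ is divisible by $\xi'$, and*
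$$\tfrac12N_t^2\psi_0=m\,(\xi\wedge\nu,\;\xi'\wedge\nu\wedge\omega_3),\qquad \tfrac12N_t^2\rho_0\wedge\sigma_0=-\sqrt3\,m\cos2t\;vol.$$

*Proof.* Put
$$A=a_1\omega_1+a_2\omega_2=\tfrac i2(z_+\wedge\bar z_-+z_-\wedge\bar z_+),\qquad B=a_1\omega_1-a_2\omega_2=\tfrac i2(z_+\wedge\bar z_++z_-\wedge\bar z_-).$$
Then $N_t$ annihilates $A$, $\nu$, $\Omega$ and $\omega_1\wedge\omega_2$, while $\frac12N_t^2B=\nu$. Since $J\theta_j=a_j\xi-b_j\zeta$,
$$\sigma_0=\zeta\wedge\xi\wedge\operatorname{Im}\Omega+J\theta_3\wedge\omega_1\wedge\omega_2+\big(\xi\wedge(a_1\omega_2+a_2\omega_1)-\zeta\wedge(b_1\omega_2+b_2\omega_1)\big)\wedge\omega_3.\tag{5}$$
Substitute $\omega_1=(A+B)/2a_1$ and $\omega_2=(A-B)/2a_2$, and use (3). Up to terms annihilated by $N_t$, we find
$$\rho_0=m\,\xi\wedge B,\qquad\sigma_0=m\,\xi'\wedge B\wedge\omega_3.$$
This gives all the assertions but the last. For that one, (4) and (5) yield $\xi\wedge\nu\wedge\sigma_0=\frac12(a_1b_1-a_2b_2)\,vol$. ∎

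Until Section 5 we fix $t=\pi/4$, so that $\xi'=\xi$ and $m=\sqrt3$. We write
$$N=N_{\pi/4},\qquad \pi_3=\xi\wedge\nu,\qquad\pi_5=\xi\wedge\nu\wedge\omega_3.$$
The forms $\pi_3$ and $\pi_5$ are decomposable. The parabola
$$e^{uN}\psi_0=\psi_0+uN\psi_0+\sqrt3\,u^2(\pi_3,\pi_5),\qquad u\in\mathbb R,\tag{6}$$
lies in the orbit of $\psi_0$, and its points differ by multiples of $\xi$.

**Remark 3.** Take a flat torus with a circle coordinate $x_1$ such that $dx_1=\xi$. By (6), $e^{u(x_1)N}\rho_0$ is harmonic for *every* continuous periodic function $u$. The linear coordinates are harmonic for the resulting metric, so the lack of regularity is not due to a bad choice of coordinates (cf. [9]).

Let $\Phi'$ be the derivative of $\Phi$ at $\rho_0$, and put
$$\Theta=\pi_5-\Phi'(\pi_3),\qquad\Lambda^5_\circ=\{E\in\Lambda^5:\rho_0\wedge E=0\}.$$

**Lemma 4.** *The $PSU(3)$-orbit of $\pi_5$ generates $\Lambda^5_\circ$ as a convex cone. So does the orbit of $\Theta$.*

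*Proof.* Recall from [16] the decomposition into real irreducible modules
$$\Lambda^3=\mathbb R\rho_0\oplus\Lambda^3_8\oplus\Lambda^3_{20}\oplus\Lambda^3_{27}.$$
The map $S\mapsto S\rho_0$ takes the skew endomorphisms onto $\Lambda^3_{20}$. It takes the trace-free symmetric ones isomorphically onto $\Lambda^3_8\oplus\Lambda^3_{27}$. The former commute with $\star$ and the latter anticommute with it. As $\Phi'(S\rho_0)=S\sigma_0$, we get $\Phi'=\star$ on $\Lambda^3_{20}$ and $\Phi'=-\star$ on $\Lambda^3_8\oplus\Lambda^3_{27}$.

Let $X=c\operatorname{Re}\Omega+\sum\lambda_j\wedge\omega_j$ with $\lambda_j\in\mathfrak t$. By (4), $2X\wedge\pi_5=P\,vol$ and $2\langle X,\pi_3\rangle=Q$, where
$$P=\langle a_1\lambda_2-a_2\lambda_1,\zeta\rangle,\qquad Q=\langle a_1\lambda_1-a_2\lambda_2,\xi\rangle.$$
For $X=\rho_0$ both numbers vanish by (3). Hence $\pi_5,\Theta\in\Lambda^5_\circ$. For $X=\sum J\theta_j\wedge\omega_j\in\Lambda^3_{20}$ we find $P=-2\sqrt3=-Q$.

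Next let $S$ act by the scalars $s_1,s_2,s_3$ on the three $U(2)$-modules $\mathbb R\theta_3\oplus L_3$, $\mathbb R(\theta_1-\theta_2)$ and $L_1\oplus L_2$. For $X=S\rho_0$ there is a real number $c'$ with
$$\lambda_1=c'\theta_1+\tfrac12(s_1-s_2)\theta_2,\qquad\lambda_2=c'\theta_2+\tfrac12(s_1-s_2)\theta_1,$$
so that $P=Q=\sqrt3(s_1-s_2)$. On trace-free Hermitian matrices, the 8-dimensional module of symmetric endomorphisms consists of the maps $Y\mapsto hY+Yh-\frac23\operatorname{tr}(hY)$. Its $U(2)$-invariant line is given by $h=\operatorname{diag}(1,1,-2)$, for which $(s_1,s_2,s_3)=(2,-2,-1)$. The endomorphism $(1,9,-3)$ is trace-free and orthogonal to this one, so it lies in the 27-dimensional module. In both cases $s_1\neq s_2$.

Now $2X\wedge\Theta$ equals $(P-Q)\,vol$ for $X\in\Lambda^3_{20}$ and $(P+Q)\,vol$ for $X\in\Lambda^3_8\oplus\Lambda^3_{27}$. Thus $\pi_5$ and $\Theta$ both have non-zero components in each of the three inequivalent summands of $\Lambda^5_\circ$, and each orbit spans. Each orbit also has average zero, so a linear form which is non-negative on it vanishes identically. The lemma follows. ∎

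Let $\mathcal I\subset\Lambda^3\oplus\Lambda^5$ be the sum of the three subspaces of pairs divisible by $\xi$, by $\operatorname{Re}z_-$ and by $\operatorname{Im}z_-$ respectively. Let $g_r$ multiply $\zeta$ by $e^{-2r}$ and $z_3$ by $e^r$, and fix $\xi,z_1,z_2$.

**Lemma 5.** *For all $r\in\mathbb R$ we have $g_r\psi_0\in\psi_0+\mathcal I$ and $\frac12N^2g_r\psi_0=\sqrt3\,(\pi_3,e^{2r}\pi_5)$. Further, $Ng_r\psi_0$ is divisible by $\xi$.*

*Proof.* The forms $\Omega$, $A$ and $\omega_1\wedge\omega_2$ lie in the ideal generated by $z_-$ and $\bar z_-$. At $t=\pi/4$ we have $b_1\omega_2+b_2\omega_1=A$. Hence $\psi_0\equiv(a_3\zeta\wedge\omega_3,0)$ modulo $\mathcal I$, by (5). The map $g_r$ fixes this pair, preserves $\mathcal I$ and commutes with $N$. ∎

The last lemma of this section concerns the 3-form alone.

**Lemma 6.** *For $\varepsilon>0$, let $C$ be the component of $0$ in the open set*
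$$\{w\in\xi\wedge\Lambda^2\;:\;\rho_0+w\in\mathcal S,\ \ |\mathrm v(\rho_0+w)/\mathrm v(\rho_0)-1|<\varepsilon\}.$$
*Then the convex hull of $C$ is $\xi\wedge\Lambda^2$.*

*Proof.* Write $\rho_0=\varphi+\xi\wedge\gamma$, where $\varphi=\operatorname{Re}\Omega+\zeta\wedge\sum a_j\omega_j$ and $\gamma=\sum b_j\omega_j$ are forms on $\mathbb R^7=\ker\xi$. Rescaling turns $\varphi$ into $\operatorname{Re}\Omega+\zeta\wedge(\omega_1-\omega_2-\omega_3)$. The identity component $G$ of its stabiliser is therefore the split form of $G_2$, with maximal compact subgroup $SO(4)$, and $\Lambda^2\mathbb R^{7*}\cong\{X\lrcorner\varphi\}\oplus\mathfrak g$ (see [2]).

The elements of $G$ and the shears $\eta\mapsto\eta+\eta(X)\xi$, $X\in\mathbb R^7$, have determinant one. So $C$ contains all the forms $\xi\wedge(g\gamma+X\lrcorner\varphi-\gamma)$. The $\mathfrak g$-component of $\gamma$ is non-zero. Indeed, if $\gamma=X\lrcorner\varphi$, then $X$ is fixed by the maximal torus of $PSU(3)$, and $(b_j)$ is proportional to $(a_j)$, contrary to (3).

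It remains to see that a non-zero orbit in $\mathfrak g$ has convex hull $\mathfrak g$. Since $G$ is simple and non-compact, the orbit is unbounded. Its closed convex hull thus has a non-zero invariant recession cone. If this cone contained no line, averaging would give a non-zero $SO(4)$-fixed vector in $\mathfrak g$, and there is none. By irreducibility the cone is all of $\mathfrak g$. ∎

## 3 Laminates

In this section, a *form* is a 3-form or a pair consisting of a 3-form and a 5-form. A *family* is a continuous section of the pull-back of the relevant bundle to some $X=M\times T^n$. We take $S^1=\mathbb R/\mathbb Z$ and fix a metric on $M$.

**Definition 7.** A *splitting* replaces a family $\psi$ over $X$ by a family $\psi(y)+v(y,s)$ over $X\times S^1$, where for each $y\in X$ the loop $v(y,\cdot)$ has mean zero and its values are divisible by a common non-zero covector. A *laminate* of $\psi$ is the result of finitely many splittings.

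The covector need not depend continuously on $y$.

**Proposition 8.** *Let $\psi$ be a continuous form on $M$. Suppose that a laminate $\tilde\psi$ of $\psi$ takes values in an open subset $\mathcal W$ of the bundle of forms. Then there are smooth $\beta$, arbitrarily small in $C^0$, such that $\psi+d\beta$ is a section of $\mathcal W$ homotopic in $\mathcal W$ to $\tilde\psi(\cdot,0)$.*

*Proof.* Consider first a single splitting $v(x,s)$ over $M$. We claim that for a suitable continuous $s:M\to\mathbb R$, the form $v(x,s(x))$ is arbitrarily close to the differential of an arbitrarily small smooth form.

Let $\delta>0$. Cover $M$ by open sets $O_1,\dots,O_k$, at most nine of which meet at any point, and choose $f_i\in C^\infty(M)$ such that on $O_i$ we have $df_i\ne0$ and all values of $v$ are within $\delta$ of the multiples of $df_i$. Take continuous functions $\chi_i$ supported in $O_i$ such that at each point at least one of them equals 1. Let $h:S^1\to[0,1]$ be the tent map, and put
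$$F(x,\vartheta)=v\Big(x,\sum_i\chi_i(x)h(\vartheta_i)\Big),\qquad\vartheta\in T^k.$$
Let $F_i$ be the average of $F$ over $\vartheta_{i+1},\dots,\vartheta_k$. Since $h$ preserves Lebesgue measure and some $\chi_i(x)$ equals 1, we have $F_0=0$.

The difference $F_i-F_{i-1}$ has mean zero in $\vartheta_i$ and vanishes off $\operatorname{supp}\chi_i$. It is within $2\delta$ of its orthogonal projection $df_i\wedge G_i$, where $G_i$ has the same two properties. Thus $|F-\sum df_i\wedge G_i|\le18\delta$.

We substitute $\vartheta_i=\lambda_if_i(x)$, choosing the constants $\lambda_i$ in turn. Once the earlier ones are fixed, $G_i$ is a function of $(x,\vartheta_i)$. It can be approximated uniformly by $\partial H/\partial\vartheta_i$ with $H$ smooth on $M\times S^1$. Since
$$d\big(\lambda_i^{-1}H(x,\lambda_if_i)\big)=df_i\wedge\frac{\partial H}{\partial\vartheta_i}+O(\lambda_i^{-1}),$$
the claim follows by taking $\lambda_i$ large.

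For a laminate with splittings $v_1,\dots,v_n$, apply the claim to $v_1$, then to $v_2(x,s_1(x),\cdot)$, and so on. This makes $\tilde\psi(x,s_1(x),\dots,s_n(x))$ arbitrarily close to some $\psi+d\beta$. The image of $\tilde\psi$ is a fixed compact subset of $\mathcal W$, so the segment between these two sections lies in $\mathcal W$. Scaling the real functions $s_j$ to zero completes the homotopy. ∎

Fix a continuous $p:S^1\to[0,3]$ with mean one and support in $(0,\frac12)$.

**Lemma 9.** *Let $v_1,\dots,v_k$, $k\geq2$, be families any two of which have a common linear factor at each point. Then $\psi+\sum v_i$ has a laminate $\psi+\sum p_iv_i$, where the $p_i$ are non-negative functions of the new variables whose supports are pairwise disjoint and do not contain the origin. If $k=2$, then $p_i\le3$.*

*Proof.* For each pair $i<j$ in turn, introduce a variable $s$. Multiply the current coefficient of $v_i$ by $p(s)$ and that of $v_j$ by $p(s+\frac12)$. Each such operation is a splitting. ∎

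The next statement is a case of Gromov's fundamental lemma [10].

**Lemma 10.** *Let $C$ be a connected open neighbourhood of $0$ in a finite-dimensional vector space $W$, with convex hull $W$. For any compact ball $D\subset W$ about $0$, there is a continuous $\Gamma:D\times S^1\to C$ with*
$$\Gamma(w,0)=\Gamma(0,s)=0,\qquad\int_{S^1}\Gamma(w,s)\,ds=w.$$

*Proof.* Choose finitely many points of $C$ whose convex hull contains $D$ in its interior. For each, take a loop which runs from $0$ to that point, rests there most of the time, and returns along the same path. The means of these loops still surround $D$. Concatenating them with positive durations depending continuously on $w$ gives based loops of mean $w$.

As $|w|$ decreases from a small $\delta$ to $0$, first compress the loop into a short time interval, resting at $0$ otherwise, and then contract it. The mean now differs from $w$ by a small vector, which vanishes for $w=0$ and for $|w|\ge\delta$. Subtract $p(s)$ times this vector. The result stays in $C$, because all the loops lie in a fixed compact subset. ∎

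## 4 Almost harmonic structures

We begin by making the 3-form closed while controlling its volume.

**Proposition 11.** *Let $\mathbf a\in H^3(M,\mathbb R)$, let $\mathrm v_0$ be a positive volume form and let $\varepsilon>0$. Every topological $PSU(3)$-structure is homotopic to a smooth closed one $\rho\in\mathbf a$ with $|\mathrm v(\rho)/\mathrm v_0-1|<\varepsilon$.*

*Proof.* Let $\mathcal W\subset\mathcal S$ be the open set defined by this inequality. After rescaling, the given structure is a section of $\mathcal W$. It differs from a smooth representative of $\mathbf a$ by a finite sum of terms $\eta\wedge\gamma$, with $\eta$ a continuous 1-form and $\gamma$ a continuous 2-form. By Proposition 8 and induction, it suffices to prove the following. If $\rho$ is a continuous section of $\mathcal W$, then $\rho+\eta\wedge\gamma$ has a laminate in $\mathcal W$ which equals $\rho$ at the origin of the torus.

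The $PSU(3)$-orbit of $\xi$ spans $\Lambda^1$. With a partition of unity we can therefore write $\eta\wedge\gamma=\sum v_i$, where $v_i$ is supported in the domain of a frame for $\rho$ and is divisible both by $\eta$ and by the covector $\xi$ of that frame. Lemma 9 gives the laminate $\rho+\sum p_iv_i$.

Apply Lemma 10 to the set $C$ of Lemma 6, with a sufficiently small tolerance and a sufficiently large ball. Then
$$\rho+\sum_i\Gamma(p_iv_i,s),$$
with the $i$-th term computed in the $i$-th frame, is a further splitting, because at each point at most one term is non-zero. It has the required properties. ∎

The next lemma is the main step. We say that a splitting is *supported in* an open set $O\subset X$ if it is trivial away from a compact subset of $O$, whatever the values of the additional variables.

**Lemma 12.** *Let $O\subset X$ be an open set lying over the domain of a coframe. Let $f\geq0$ be a continuous function supported in $O$, and let $\varepsilon>0$. Then splittings supported in $O$ turn the family $\psi_0+f\,(0,\pi_5)$ on $O$ into a family with values in $\mathcal U_\varepsilon$.*

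*Proof.* Write $(0,\pi_5)=w+w'$, where
$$w=(e^{-2r}\pi_3,\pi_5),\qquad w'=(-e^{-2r}\pi_3,0).$$
Fix $r>0$ so large that $\psi_0+cw'\in\mathcal U_\varepsilon$ for $0\le c\le3\max f$.

Call a point $\psi\in\mathcal U_\varepsilon\subset\Lambda^3\oplus\Lambda^5$ *good* if the conclusion of the lemma holds for $\psi+\tilde fw$, for every $X$, every $O$ and every continuous $\tilde f\geq0$ supported in $O$. It suffices to show that $\psi_0$ is good. Indeed, Lemma 9 replaces our family by $\psi_0+p_1fw+p_2fw'$. Goodness then deals with a small neighbourhood of $\operatorname{supp}(p_1f)$, and elsewhere the values already lie in $\mathcal U_\varepsilon$.

First, $g_r\psi_0$ is good. By Lemma 5, the loop $e^{uN}g_r\psi_0$ with
$$u=\big(2\tilde fe^{-2r}/\sqrt3\big)^{1/2}\sin2\pi s$$
has mean $g_r\psi_0+\tilde fw$. Its values lie in the orbit of $\psi_0$ and differ by multiples of $\xi$.

Secondly, let $v$ be divisible by one of $\xi$, $\operatorname{Re}z_-$, $\operatorname{Im}z_-$. Suppose that the segment $\psi+[-1,1]v$ lies in $\mathcal U_\varepsilon$ and that $\psi+v$ is good. We claim that $\psi$ is good. Choose a continuous $h:S^1\to[-1,1]$ with mean zero which equals 1 near $\operatorname{supp}p$. Choose $\chi:X\to[0,1]$ supported in $O$ and equal to 1 near $\operatorname{supp}\tilde f$. Since $w$ is divisible by all three covectors,
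$$\psi+\chi h(s)\,v+\tilde fp(s)\,w$$
is a splitting of $\psi+\tilde fw$. Near $\operatorname{supp}(\tilde fp)$ it equals $(\psi+v)+\tilde fp\,w$, and there we use the goodness of $\psi+v$. Elsewhere its values lie on the segment. This proves the claim.

Locally in $\mathcal U_\varepsilon\cap(\psi_0+\mathcal I)$, any point can be reached from any other by three short steps of this kind. So the good points form a union of components of this set. By Lemma 5, $\psi_0$ and $g_r\psi_0$ lie in the same component. ∎

**Proposition 13.** *Let $\rho$ be a smooth closed section of $\mathcal S$, and let $\mathbf b\in H^5(M,\mathbb R)$ satisfy $[\rho]\cup\mathbf b[M]=\int_M\mathrm v(\rho)$. For every $\varepsilon>0$ there is a smooth closed section $(\rho+d\beta,\sigma)$ of $\mathcal U_\varepsilon$ such that $\sigma\in\mathbf b$ and $\rho+d\beta$ is homotopic to $\rho$. We may take $\beta$ arbitrarily small in $C^0$.*

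*Proof.* Choose a smooth $\sigma\in\mathbf b$. The form $\mathrm v(\rho)-\rho\wedge\sigma$ is exact. The map $\rho_0\wedge:\Lambda^4\to\Lambda^7$ is onto, since its target is irreducible. As $\rho$ is closed, we can therefore add an exact form to $\sigma$ so that $E=\sigma-\Phi(\rho)$ satisfies $\rho\wedge E=0$.

By Lemma 4 and a partition of unity, $E=\sum f_i\pi_5^{(i)}$. Here $f_i\ge0$ is supported in the domain of a frame for $\rho$, and $\pi_5^{(i)}$ denotes $\pi_5$ in that frame. Any two decomposable 5-forms on $\mathbb R^8$ have a common linear factor. By Lemma 9, $(\rho,\sigma)$ thus has the laminate
$$\big(\rho,\Phi(\rho)\big)+\sum_ip_if_i\,\big(0,\pi_5^{(i)}\big).$$
Apply Lemma 12 in pairwise disjoint neighbourhoods of the sets $\operatorname{supp}(p_if_i)$ which avoid $M\times\{0\}$. We obtain a laminate in $\mathcal U_\varepsilon$ equal to $(\rho,\Phi(\rho))$ at the origin, and Proposition 8 applies. ∎

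**Theorem 14.** *Let $\mathbf a\cup\mathbf b[M]>0$ and $\varepsilon>0$. Every topological $PSU(3)$-structure is homotopic to a smooth closed one $\rho\in\mathbf a$ for which there is a smooth closed $\sigma\in\mathbf b$ with $|\sigma-\star_\rho\rho|_\rho<\varepsilon$ everywhere.*

*Proof.* Apply Proposition 11 with $\int_M\mathrm v_0=\mathbf a\cup\mathbf b[M]$. This gives $\rho\in\mathbf a$ for which $c=\mathbf a\cup\mathbf b[M]/\int_M\mathrm v(\rho)$ is as close to 1 as we wish. Apply Proposition 13 to the class $\mathbf b/c$ with a small tolerance $\varepsilon'$, and multiply the resulting 5-form by $c$. The error is then at most $c\varepsilon'+4|c-1|$. ∎

## 5 Harmonic structures

We measure the defect of a pair $\psi=(\rho,\sigma)$ by
$$E(\psi)=\sigma-\Phi(\rho),\qquad\tau(\psi)=\frac{\rho\wedge\sigma}{\mathrm v(\rho)}-1.$$
In a frame for $\rho$ we have $E-\tau\sigma_0\in\Lambda^5_\circ$.

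The basic modification is defined pointwise. Let $\psi=(\rho_0,\sigma)$, let $k\in\mathbb R$ be an amplitude, and let $t=\pi/4+\kappa$. Put $Z=kN_t$. Let $\Pi$ be the orthogonal projection onto $\xi\wedge\Lambda^4$, where $\xi$ is now the covector belonging to $t$. By (5), $\rho_0\wedge\Pi\sigma_0=10\,vol$. For $j=1,2$ we can therefore define numbers $h_j$ and pairs $w_j$ by
$$h_j\,\rho_0\wedge\Pi\sigma_0=Z^j\rho_0\wedge\sigma+\rho_0\wedge\Pi Z^j\sigma_0,\qquad
w_j=\tfrac1{j!}\big(Z^j\rho_0,\;\Pi Z^j\sigma_0-h_j\Pi\sigma_0\big).\tag{7}$$
The $w_j$ are divisible by $\xi$, depend smoothly on $(\sigma,k,\kappa)$, and vanish for $k=0$.

**Lemma 15.** *Suppose that $E(\psi)=O(\varepsilon^2)$, $k=O(\varepsilon)$, $\kappa=O(\varepsilon)$ and $u=O(1)$ as $\varepsilon\to0$. Then $\psi'=\psi+uw_1+(u^2-1)w_2$ satisfies*
$$\psi'-\psi=O(\varepsilon),\qquad E(\psi')=O(\varepsilon^2),\qquad\tau(\psi')=\tau(\psi)+k^2\kappa+O(\varepsilon^4).$$
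*If $\kappa=0$, then moreover $E(\psi')=E(\psi)-\sqrt3\,k^2\Theta+O(\varepsilon^3)$.*

*Proof.* Write $\psi'=(\rho',\sigma')$. Since $Z^3\rho_0=0$, we have
$$\rho'=e^{uZ}\big(\rho_0-\tfrac12Z^2\rho_0\big).\tag{8}$$
As $\det e^{uZ}=1$ and $\cos2t=-\sin2\kappa$, equation (2) and Lemma 2 give
$$\mathrm v(\rho')=\big(1-k^2\kappa+O(\varepsilon^4)\big)\mathrm v(\rho_0).$$
On the other hand $\rho'\wedge\sigma'=\rho_0\wedge\sigma$. Indeed, the terms linear in the increments cancel by (7), and the product of the increments vanishes because both are divisible by $\xi$. This proves the formula for $\tau$.

Being trace-free, $Z$ annihilates 8-forms. Together with (2) and Lemma 2, this yields
$$\rho_0\wedge Z\sigma_0=-Z\rho_0\wedge\sigma_0=0,\qquad\rho_0\wedge Z^2\sigma_0=Z^2\rho_0\wedge\sigma_0=O(\varepsilon^2|\kappa|).$$
Lemma 2 also shows that $(1-\Pi)Z^j\sigma_0=O(\varepsilon|\kappa|)$. Hence $h_j=O(\varepsilon^3+\varepsilon|\kappa|)$, and
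$$\sigma'=e^{uZ}\big(\sigma_0-\tfrac12Z^2\sigma_0\big)+E(\psi)+O(\varepsilon^3+\varepsilon|\kappa|).$$
By (8) and equivariance, $\Phi(\rho')=e^{uZ}\big(\sigma_0-\frac12\Phi'(Z^2\rho_0)\big)+O(\varepsilon^4)$. Subtracting, we get
$$E(\psi')=E(\psi)-\tfrac12\big(Z^2\sigma_0-\Phi'(Z^2\rho_0)\big)+O(\varepsilon^3+\varepsilon|\kappa|).$$
The remaining assertions follow. ∎

Next we realise such increments by exact forms, with estimates.

**Lemma 16.** *There is an absolute constant $R$ with the following property. Fix a metric on $M$ and $L>0$. Then there is a constant $K$ such that the following holds for all $\mu\ge1$ and $0<\delta<1$. Let $\xi$ be a smooth 1-form and let $\gamma_1,\gamma_2$ be smooth forms, all with $C^0$-norm at most $L$ and $C^1$-norm at most $\mu$. Then there are a function $u$ with $|u|\le R$ and a smooth form $\beta$ such that*
$$\big|d\beta-\xi\wedge\big(u\gamma_1+(u^2-1)\gamma_2\big)\big|\le\delta,\qquad\|d\beta\|_{C^1}\le K\mu\delta^{-2},\qquad|\beta|\le\delta/\mu.$$

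*Proof.* Put $r=\delta/(K_1\mu)$ and $\lambda=K_1/(r\delta)$, with $K_1$ large. Choose a maximal $r$-separated set of points $x_a$. Once $r$ is small, each ball $B(x_a,2r)$ meets at most $n_0$ others, where $n_0$ is absolute. Assign integers $m_a\in\{1,\dots,n_0+1\}$ to the balls so that intersecting balls receive different ones.

Take functions $\chi_a$ supported in these balls with $\sum\chi_a^2=1$ and $\nabla^j\chi_a=O(r^{-j})$ for $j\le2$. Let $f_a$ be linear in normal coordinates at $x_a$, with $df_a=\xi$ at $x_a$. Define
$$u=\sqrt2\sum_a\chi_a\cos(\lambda m_af_a).$$
This is bounded by an absolute constant. Both $u$ and $u^2-1$ are sums of terms $\chi\cos\lambda f$, boundedly many at each point. In each term, $\chi$ is a fixed multiple of some $\chi_a$ or $\chi_a\chi_b$. On its support $df=n\xi+O(\mu r)$, where $n$ is one of the non-zero integers $m_a$, $2m_a$, or $m_a\pm m_b$ with $a\neq b$.

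Such a term multiplies $\xi\wedge\gamma_j$ for $j=1$ or $2$. Associate with it the form
$$(\lambda n)^{-1}\chi\sin(\lambda f)\,\gamma_j(x_a),$$
where $\gamma_j(x_a)$ is extended with constant coefficients in the normal coordinates. Let $\beta$ be the sum of these forms. The error in the first inequality is $O(\mu r+(\lambda r)^{-1})=O(\delta/K_1)$. Further, $\|d\beta\|_{C^1}=O(\lambda)$ and $\beta=O(\lambda^{-1})$. The implied constants depend only on the metric and on $L$, so it suffices to take $K_1$ large. ∎

Fix a closed ball of radius $r_0$ about $\rho_0$ in $\mathcal S$, and on it a smooth map $\rho\mapsto g(\rho)\in GL_+(8)$ with $g(\rho)\rho_0=\rho$.

Let $\bar\rho$ be a smooth $PSU(3)$-structure on $M$. From now on, norms refer to its metric. Cover $M$ by nine open sets $O_i$, each a disjoint union of contractible sets. For instance, take the open stars of the vertices in a barycentric subdivision, grouped by the dimension of the corresponding simplex. Choose a smooth frame for $\bar\rho$ on each $O_i$, and smooth functions $\chi_i$ supported in $O_i$ with $\sum\chi_i^2=1$. By means of $g(\rho)$, every $\rho$ with $|\rho-\bar\rho|\le r_0$ acquires a *preferred frame* on $O_i$.

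Below, $K$ may depend on $\bar\rho$ and these choices. The constants $C$, and those implied by $O(\cdot)$, are absolute.

**Proposition 17.** *There are absolute constants $\varepsilon_*,C,q>0$ with the following property. Let $0<\varepsilon\le\varepsilon_*$ and $\mu\geq1$, and let $\psi=(\rho,\sigma)$ be a smooth pair with*
$$|\rho-\bar\rho|\le r_0/2,\qquad|E(\psi)|\le\varepsilon^2,\qquad|\tau(\psi)|\le\varepsilon^3,\qquad\|\psi\|_{C^1}\le\mu.$$
*Then there is a smooth $\beta$ with $|\beta|\le C\varepsilon/\mu$ such that $\psi'=\psi+d\beta$ satisfies*
$$|\psi'-\psi|\le C\varepsilon,\qquad|E(\psi')|\le C\varepsilon^3,\qquad|\tau(\psi')|\le C\varepsilon^4,\qquad\|\psi'\|_{C^1}\le K\varepsilon^{-q}\mu.$$

*Proof.* A *move* is specified by an index $i$, an element $g\in PSU(3)$, and smooth functions $k$ and $\kappa$ with $\operatorname{supp}k\subset\operatorname{supp}\chi_i$. Take the preferred frame of the current 3-form on $O_i$, rotated by $g$. In this frame define $w_j=\xi\wedge\gamma_j$ by (7), with $\gamma_j=\xi\lrcorner w_j$. Extend $\xi$ to $M$ by a fixed cut-off function equal to 1 on $\operatorname{supp}\chi_i$. The move adds the exact form which Lemma 16 provides for $\delta=\varepsilon^4$. The conclusions of Lemma 15 then hold at each point, with absolute constants.

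We first make nine moves, one for each $i$, with
$$g=1,\qquad k=\varepsilon\chi_i,\qquad\kappa=-\tau(\psi)/\varepsilon^2.$$
Here $\psi$ is the initial pair, so $|\kappa|\le\varepsilon$. As $\sum\chi_i^2=1$, the resulting pair $\psi^*$ satisfies $\tau(\psi^*)=O(\varepsilon^4)$ and $E(\psi^*)=O(\varepsilon^2)$.

By Lemma 4 there are $g_1,\dots,g_l\in PSU(3)$, positive numbers $c_j$ and linear forms $\ell_j$ on $\Lambda^5$ such that $\sum c_jg_j\Theta=0$ and $\sum\ell_j(E)g_j\Theta$ is the projection of $E$ to $\Lambda^5_\circ$. In the preferred frame of $\psi^*$ on $O_i$, put
$$f_{ij}=\ell_j\big(E(\psi^*)\big)+C_1c_j\varepsilon^2,$$
with the absolute constant $C_1$ so large that $f_{ij}\geq\varepsilon^2$. Then $f_{ij}=O(\varepsilon^2)$, and in this frame
$$E(\psi^*)=\sum_jf_{ij}\,g_j\Theta+O(\varepsilon^4).\tag{9}$$
For each $(i,j)$ we now make the move with
$$g=g_j,\qquad k=\chi_i\big(f_{ij}/\sqrt3\big)^{1/2},\qquad\kappa=0.$$
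The preferred frames change only by $O(\varepsilon)$ during these moves. So each move subtracts $\chi_i^2f_{ij}\,g_j\Theta$ from $E$, up to $O(\varepsilon^3)$, and changes $\tau$ by $O(\varepsilon^4)$. By (9), the final pair has $E=O(\varepsilon^3)$ and $\tau=O(\varepsilon^4)$.

There are $9(l+1)$ moves, which gives the bounds on $\psi'-\psi$ and $\beta$. Suppose that all pairs constructed before a given move have $C^1$-norm at most $\mu'\geq\mu$. Then $k$ and $\kappa$, and hence $\xi$ and the $\gamma_j$, have $C^1$-norm at most $K\varepsilon^{-2}\mu'$. By Lemma 16, the next pair has $C^1$-norm at most $K\varepsilon^{-10}\mu'$. We may thus take $q=90(l+1)$. ∎

**Theorem 18.** *There are absolute constants $\varepsilon_{**},C,\alpha>0$ with the following property. Let $(\bar\rho,\bar\sigma)$ be a smooth closed section of $\mathcal U_{\varepsilon^3}$, where $\varepsilon\le\varepsilon_{**}$. Then there is a harmonic structure $\rho$ of class $C^{0,\alpha}$, homotopic to $\bar\rho$, with*
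$$|\rho-\bar\rho|\le C\varepsilon,\qquad\big(\rho,\Phi(\rho)\big)=(\bar\rho,\bar\sigma)+d\beta.$$
*The continuous form $\beta$ can be taken arbitrarily small in $C^0$.*

*Proof.* Put $\varepsilon_n=\varepsilon^{(5/4)^n}$ and $\psi^{0}=(\bar\rho,\bar\sigma)$, and choose $\mu_0\geq\max(1,\|\psi^0\|_{C^1})$. If $\varepsilon_{**}$ is small enough, the constant $C$ of Proposition 17 satisfies
$$C\varepsilon_n^3\le\varepsilon_{n+1}^2,\qquad C\varepsilon_n^4\le\varepsilon_{n+1}^3,\qquad C\sum_n\varepsilon_n\le r_0/2.$$
We can therefore apply that proposition repeatedly. This gives smooth closed pairs $\psi^{n+1}=\psi^n+d\beta_n$ with
$$|E(\psi^n)|\le\varepsilon_n^2,\qquad|\psi^{n+1}-\psi^n|\le C\varepsilon_n,\qquad\|\psi^{n+1}\|_{C^1}\le\mu_{n+1}=K\varepsilon_n^{-q}\mu_n,$$
where we may assume $K\geq1$. Since $\varepsilon_0\cdots\varepsilon_n\geq\varepsilon_n^5$ and $K^n\varepsilon_n^q$ is bounded, we have $\mu_{n+1}\le K'\varepsilon_n^{-6q}$. Interpolation yields
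$$\|\psi^{n+1}-\psi^n\|_{C^{0,\alpha}}\le K''\varepsilon_n^{\,1-(6q+1)\alpha},$$
with $K'$ and $K''$ independent of $n$.

For $\alpha=1/(6q+2)$ the sequence thus converges in $C^{0,\alpha}$. The limit $(\rho,\sigma)$ is closed as a current and satisfies $\sigma=\Phi(\rho)$. The segment from $\bar\rho$ to $\rho$ lies in $\mathcal S$. Finally, $\beta=\sum\beta_n$ is bounded by $r_0/\mu_0$, and $\mu_0$ may be as large as we like. ∎

The threshold $\varepsilon_{**}$ does not depend on the geometry of $\bar\rho$. So we can combine this theorem with the results of Section 4.

**Theorem 19.** *There is a universal $\alpha>0$ such that the following holds on every closed, connected, oriented 8-manifold $M$.*

*(i) Let $\mathbf a\in H^3(M,\mathbb R)$ and $\mathbf b\in H^5(M,\mathbb R)$. A topological $PSU(3)$-structure is homotopic to a harmonic one $\rho$ of class $C^{0,\alpha}$ with $[\rho]=\mathbf a$ and $[\star_\rho\rho]=\mathbf b$ if and only if $\mathbf a\cup\mathbf b[M]>0$.*

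*(ii) If $\rho$ is any smooth closed $PSU(3)$-structure with $[\rho]\neq0$, then there are harmonic structures $\rho+d\beta$ of class $C^{0,\alpha}$ with $\beta$ arbitrarily small in $C^0$.*

*Proof.* A continuous closed form is a uniform limit of smooth forms in its cohomology class. Hence a harmonic structure satisfies
$$[\rho]\cup[\star_\rho\rho][M]=\int_M\mathrm v(\rho)>0.$$
The converse in (i) follows from Theorems 14 and 18.

For (ii), Poincaré duality provides $\mathbf b$ with $[\rho]\cup\mathbf b[M]=\int_M\mathrm v(\rho)$. Apply Proposition 13 and then Theorem 18. ∎

**Corollary 20.** *The manifold $M$ carries a Hölder continuous harmonic $PSU(3)$-structure if and only if it carries a topological $PSU(3)$-structure and $b_3(M)\neq0$. In that case, for every non-zero class in $H^3(M,\mathbb R)$ and every homotopy class of structures, each positive number is a critical value of Hitchin's functional on continuous forms.*

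*Proof.* The total volume of a harmonic structure is $\mathbf a\cup\mathbf b[M]/16$. For $\mathbf a\neq0$ this takes any positive value as $\mathbf b$ varies. ∎

**Remark 21.** The exponent we obtain is very small, and we have not tried to optimise it. The descriptions of (1) by intrinsic torsion and by the twisted Dirac operator, and the resulting constraint on the Ricci tensor [11], [16], involve derivatives of $\rho$. We do not assert them for the structures of Theorem 19.

## 6 Examples

By Corollary 20, finding Hölder continuous examples is a topological matter. We use the standard fact that over a closed, connected, oriented 8-manifold, two stably isomorphic oriented vector bundles of rank 8 with the same Euler class are isomorphic.

**Simply-connected examples.** Let $Y$ be a closed, simply-connected spin 5-manifold. It is stably parallelisable, so $S^3\times Y$ is parallelisable, and clearly $b_3(S^3\times Y)\ne0$. This covers $S^3\times S^5$, $S^2\times S^3\times S^3$ and infinitely many further homotopy types.

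**Non-parallelisable examples.** For an integer $n\neq0$, let $Y_n\to S^4$ be the sphere bundle of the rank 5 vector bundle with Pontrjagin number $12n$. Put
$$M_n=Y_n\,\#\,(S^3\times S^5)\,\#\,(S^3\times S^5).$$
This manifold is 2-connected, with Euler characteristic zero, $b_3=2$ and $p_1\neq0$. Its stable tangent bundle is pulled back from the stable bundle on $S^4$ with Pontrjagin number $12n$.

The adjoint bundle of an $SU(3)$-bundle has $p_1=-6c_2$ [16]. So $TM_n$ is stably isomorphic to the pull-back of the adjoint bundle of the $SU(3)$-bundle on $S^4$ with $c_2=-2n$. Both have Euler class zero. They are therefore isomorphic, and $M_n$ has a topological $PSU(3)$-structure.

**Fundamental groups.** Let $\pi$ be a finitely presented group, and embed a finite 2-complex with fundamental group $\pi$ in $\mathbb R^9$. The boundary of a smooth regular neighbourhood is a stably parallelisable 8-manifold with fundamental group $\pi$ and even Euler characteristic. Take connected sums with copies of $S^4\times S^4$ and at least one copy of $S^3\times S^5$ until the Euler characteristic vanishes. The result is parallelisable and has $b_3\neq0$.

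Together with Corollary 20, these constructions prove the following.

**Theorem 22.** *Harmonic $PSU(3)$-structures of class $C^{0,\alpha}$ exist on $S^3\times S^5$ and on infinitely many closed simply-connected 8-manifolds with non-zero rational first Pontrjagin class. Every finitely presented group is the fundamental group of a closed 8-manifold carrying such a structure.*
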